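# Gradings of smooth loop and gauge algebras without convergence hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nirov and Razumov classified the ℤ-gradations of a smooth twisted loop algebra under three hypotheses: absolute convergence, integrability, and finite-dimensional components. We remove all three. The complete list contains a new infinite-dimensional family, parametrised by Jordan curves. We also prove that every gradation in their sense is automatically integrable. More generally, we classify the gradings with finite-dimensional components, by any abelian group, of the algebra of smooth sections of a bundle of complex simple Lie algebras over any closed connected manifold.

## 1. Introduction

Fix a finite-dimensional complex simple Lie algebra $\mathfrak g$. A *gauge algebra* is the Fréchet Lie algebra $L$ of smooth sections of a Lie algebra bundle $\mathcal K\to M$ with fibre $\mathfrak g$. Here $M$ is a closed connected manifold of dimension $d\ge1$. We write $\|\cdot\|_m$ for the $C^m$ norms. For $M=S^1$ the gauge algebras are the twisted loop algebras
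$$\mathcal L_a(\mathfrak g)=\{\xi\in C^\infty(\mathbb R,\mathfrak g):\ \xi(\theta+2\pi)=a\,\xi(\theta)\},\qquad a\in\operatorname{Aut}\mathfrak g .$$

### Previous results

Nirov and Razumov [NR1] define a *ℤ-gradation* as a family of closed subspaces $L_k$ with $[L_k,L_l]\subset L_{k+l}$, such that each $\xi$ is uniquely an absolutely convergent sum $\sum\xi_k$ with $\xi_k\in L_k$. They call it *integrable* if the map $(\tau,\xi)\mapsto\sum e^{-ik\tau}\xi_k$ is smooth. Their main theorem says that an integrable ℤ-gradation of $\mathcal L_a(\mathfrak g)$ with finite-dimensional components is isomorphic to the Fourier gradation attached to a finite-order automorphism of $\mathfrak g$.

As explained in [NR2, §2.3], integrability is assumed so that the grading operator exists, is continuous, and covers a real vector field. I know of no later work that removes this assumption. The closest results are the following.

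- Heintze and Groß [HG] classified the finite-order automorphisms of smooth twisted loop algebras, that is, their gradings by finite cyclic groups.
- In the algebraic category, Allison, Berman, Faulkner and Pianzola [ABFP] realised graded-central-simple algebras as generalised loop algebras, for any abelian grading group. This extends Kac's realisation of affine algebras [K]. Graded simplicity is a hypothesis there, and it is not given in our situation.

### The definition

**Definition.** Let $\Lambda$ be an abelian group. A *topological $\Lambda$-grading* of $L$ is a family of continuous linear maps $\pi_\lambda:L\to L$ with $\pi_\lambda\pi_\mu=\delta_{\lambda\mu}\pi_\lambda$, whose images $L_\lambda$ satisfy:

- (G1) $[L_\lambda,L_\mu]\subset L_{\lambda+\mu}$;
- (G2) the algebraic sum $P=\bigoplus L_\lambda$ is dense in $L$;
- (G3) if $\pi_\lambda\xi=0$ for all $\lambda$, then $\xi=0$.

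The same definition applies to associative algebras. The *support* is $\{\lambda:L_\lambda\neq0\}$. An isomorphism of gradings is a degree-preserving isomorphism of Fréchet Lie algebras.

No convergence of $\sum\pi_\lambda\xi$ is required. Every ℤ-gradation in the sense of [NR1] is a topological grading. Indeed, the families $(\xi_k)\in\prod L_k$ with $\sum\|\xi_k\|_m<\infty$ for all $m$ form a Fréchet space. Summation maps it continuously and bijectively onto $L$, so the maps $\xi\mapsto\xi_k$ are continuous by the open mapping theorem.

### New results

Consider two families of ℤ-graded algebras.

*Curve type.* Let $N\ge1$ and $\varepsilon=e^{2\pi i/N}$. Let $\sigma\in\operatorname{Aut}\mathfrak g$ satisfy $\sigma^N=1$. Let $C\subset\mathbb C^*$ be a smooth Jordan curve enclosing $0$, with $\varepsilon C=C$. Put
$$L(N,\sigma,C)=\{\xi\in C^\infty(C,\mathfrak g):\xi(\varepsilon w)=\sigma\xi(w)\},\qquad L_k=\{w^ky:\ \sigma y=\varepsilon^ky\}.$$

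*Pointwise type.* Let $\Pi$ be a system of simple roots. Regard the diagram automorphism group $\operatorname{Aut}\Pi\cong\operatorname{Out}\mathfrak g$ as a subgroup of $\operatorname{Aut}\mathfrak g$. Let $s:\Pi\to\mathbb Z_{\ge0}$ and $\nu\in\operatorname{Aut}\Pi$ satisfy $s\circ\nu=s$. Let $\eta_s$ be the Cartan element with $\alpha(\eta_s)=s(\alpha)$ for $\alpha\in\Pi$. Put
$$L(s,\nu)=\mathcal L_\nu(\mathfrak g),\qquad L_k=\{\xi:[\eta_s,\xi]=k\xi\}.$$

**Theorem A (all ℤ-gradings of twisted loop algebras).**

1. Up to isomorphism, the topological ℤ-gradings of $\mathcal L_a(\mathfrak g)$ are exactly the $L(N,\sigma,C)$ and the $L(s,\nu)$ for which $\sigma$, respectively $\nu$, is conjugate to $a$ in $\operatorname{Out}\mathfrak g$.
2. The two types are disjoint. Complete invariants for the curve type are $N$, the conjugacy class of $\sigma$ in $\operatorname{Aut}\mathfrak g$, and $C$ up to multiplication by $\mathbb C^*$. A complete invariant for the pointwise type is the $\operatorname{Aut}\Pi$-orbit of $(s,\nu)$.
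3. The pointwise gradings are integrable. The grading $L(N,\sigma,C)$ is integrable if and only if $C$ is a circle centred at $0$.

The theorem of [NR1] is the case of round circles.

**Theorem B (automatic regularity).** Let a gauge algebra $L$ carry a topological $\Lambda$-grading, with components of any dimension.

1. The support generates a finitely generated group $\Lambda_0$. Thus $G=\operatorname{Hom}(\Lambda_0,U(1))$ is a compact Lie group.
2. For each homomorphism $\chi:\Lambda\to(\mathbb C,+)$ there is a continuous derivation of $L$ acting on $L_\lambda$ by the scalar $\chi(\lambda)$.
3. The following are equivalent.
   - The grading is *pointwise bounded*: $\sup_\lambda|(\pi_\lambda\xi)(p)|<\infty$ for each $\xi\in L$ and $p\in M$.
   - The grading is *integrable*: $\sum\pi_\lambda\xi$ converges absolutely to $\xi$ in $L$ for each $\xi$, and $\Phi(g,\xi)=\sum g(\lambda)\pi_\lambda\xi$ is a smooth map $G\times L\to L$.

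**Corollary.** Every ℤ-gradation of $\mathcal L_a(\mathfrak g)$ in the sense of [NR1] is integrable. It is isomorphic either to a Fourier gradation or to a pointwise one.

For the general classification, let $H\cong\mathbb Z^d$ be a subgroup of $\Lambda$. Put
$$T=\operatorname{Hom}(H,\mathbb C^*)\cong(\mathbb C^*)^d,\qquad T_c=\operatorname{Hom}(H,U(1)).$$
The group algebra $\mathbb C[H]$ is the algebra of Laurent polynomials on $T$, via $z^h(t)=t(h)$. A *contour* is a closed connected orientable submanifold $\Sigma\subset T$ of real dimension $d$ which is

- *totally real*: its tangent spaces contain no complex line; and
- *holomorphically convex*: for each $q\in T\setminus\Sigma$ there is $f\in\mathbb C[H]$ with $|f(q)|>\max_\Sigma|f|$.

By Runge's theorem, the contours for $d=1$ are the smooth Jordan curves enclosing $0$. Products of such curves are contours in higher dimension.

Given a $\Lambda/H$-grading $\Gamma:\mathfrak g=\bigoplus\mathfrak g_{\lambda+H}$, form the algebraic loop algebra of [ABFP] and its completion along $\Sigma$:
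$$P(H,\Gamma)=\bigoplus_{\lambda\in\Lambda}\mathfrak g_{\lambda+H}\otimes z^\lambda\subset\mathfrak g\otimes\mathbb C[\Lambda],\qquad L(H,\Gamma,\Sigma)=C^\infty(\Sigma)\otimes_{\mathbb C[H]}P(H,\Gamma).$$

**Theorem C (all groups, all dimensions).**

1. Each $L(H,\Gamma,\Sigma)$ is a gauge algebra over $\Sigma$, topologically graded by the spaces $\mathfrak g_{\lambda+H}\otimes z^\lambda$. Every topological $\Lambda$-grading of a gauge algebra with finite-dimensional components is isomorphic to one of these.
2. Complete invariants are the subgroup $H$, the isomorphism class of $\Gamma$, and $\Sigma$ up to translation in $T$.
3. The grading is integrable if and only if $\Sigma$ is a translate of $T_c$.
4. The inclusion $\Sigma\subset T$ is a homotopy equivalence. Hence a gauge algebra over $M$ has a topological grading with finite-dimensional components only if $M$ is homotopy equivalent to a torus.

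The proof in [NR1] starts from a circle action, which need not exist here. Instead we transfer the grading to $C^\infty(M)$ by means of a central polynomial. An approximation lemma then gives the degree derivations and a finitely generated dense graded subalgebra. When the components are finite-dimensional, a Noetherian argument shows that nonzero homogeneous functions have no zeros. Symplectic topology is used only for Theorem C(4).

Throughout, $A=C^\infty(M,\mathbb C)$. We use the standard facts that characters of $A$ are point evaluations, derivations of $A$ are complex vector fields, and isomorphisms of such algebras come from diffeomorphisms.

## 2. An approximation lemma

The proof uses the Gaussian kernel of Baouendi and Treves [BT].

**Lemma 1.** Let $R\subset A$ be a dense unital subalgebra. There is an embedding $x=(x_1,\dots,x_n):M\to\mathbb C^n$, with $x_i\in R$, having the following property. For each $f\in A$ there are polynomials $p_j\in\mathbb C[w_1,\dots,w_n]$ such that $p_j(x)\to f$ in $A$, and $(\partial_ip_j)(x)$ converges in $A$ for every $i$.

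*Proof.* Embed $M$ in $\mathbb R^n$, and choose $x_i\in R$ sufficiently $C^1$-close to the coordinate functions. Using a tubular neighbourhood and a cutoff, extend $x$ to
$$Z:\mathbb R^n\to\mathbb C^n,\qquad Z(t)=t+b(t),$$
where $b$ is smooth and compactly supported and $\|b'(t)\|\le1/4$. Then $Z$ is an injective immersion, so $x$ is an embedding.

Write $w^2=\sum w_i^2$. For $y\in\mathbb R^n$ and $w\in\mathbb C^n$ with $|w|\le|y|/3$ we have $\operatorname{Re}(y+w)^2\ge\frac29|y|^2$. Consequently
$$\det B\int_{\mathbb R^n}e^{-(By)^2}dy=\pi^{n/2}\qquad\text{for complex matrices with }\|B-I\|<1/3,$$
since the left side is holomorphic in $B$ and the identity holds for real $B$.

For $\varphi\in C_c^\infty(\mathbb R^n)$ define the entire function
$$W_j\varphi(w)=(j/\pi)^{n/2}\int e^{-j(w-Z(s))^2}\varphi(s)\det Z'(s)\,ds .$$
Put $w=Z(t)$ and substitute $s=t+y/\sqrt j$. The new integrand is dominated by a constant times $e^{-2|y|^2/9}$. For each $y$ it converges, uniformly in $t$, to
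$$\pi^{-n/2}e^{-(Z'(t)y)^2}\varphi(t)\det Z'(t).$$
Hence $(W_j\varphi)\circ Z\to\varphi$ uniformly.

Let $Y_1,\dots,Y_n$ be the frame of complex vector fields dual to $dZ_1,\dots,dZ_n$. For entire $F$ we have $Y_i(F\circ Z)=(\partial_iF)\circ Z$. By Stokes' theorem, $\int (Y_i\psi)\,dZ_1\wedge\dots\wedge dZ_n=0$ for compactly supported $\psi$. Integration by parts therefore gives $\partial_iW_j\varphi=W_j(Y_i\varphi)$. So for every product $Y^\alpha$ of the $Y_i$,
$$Y^\alpha\big((W_j\varphi)\circ Z\big)=(W_jY^\alpha\varphi)\circ Z\to Y^\alpha\varphi\quad\text{uniformly}.$$
Thus $(W_j\varphi)\circ Z\to\varphi$ and $(\partial_iW_j\varphi)\circ Z\to Y_i\varphi$ in $C^\infty(\mathbb R^n)$.

Now let $\varphi$ extend $f$. Take for $p_j$ a Taylor polynomial within $1/j$ of $W_j\varphi$ on the ball of radius $j$ in $\mathbb C^n$. Cauchy's estimates finish the proof. ∎

## 3. The induced grading on functions

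Let $L$ be topologically $\Lambda$-graded. By (G2), $P$ maps onto every fibre of $\mathcal K$. By compactness, finitely many homogeneous sections $e_i\in L_{\mu_i}$ span every fibre. Splitting the resulting bundle surjection gives sections $\ell_i$ of the dual bundle with
$$\xi=\sum_i\ell_i(\xi)e_i\qquad(\xi\in L).$$
Taking traces gives $\sum_i\ell_i(e_i)=\dim\mathfrak g$. Define
$$R_\lambda=\{f\in A: fL_\mu\subset L_{\lambda+\mu}\text{ for all }\mu\},\qquad R=\sum_\lambda R_\lambda .$$
Each $R_\lambda$ is closed, $1\in R_0$, and $R_\lambda R_\mu\subset R_{\lambda+\mu}$.

**Lemma 2.** The $R_\lambda$ are the components of a topological grading of $A$. Its projections $E_\lambda$ satisfy
$$\pi_{\lambda+\mu}(f\xi)=(E_\lambda f)\,\xi,\qquad E_{\lambda+\mu}(fy)=(E_\lambda f)\,y\qquad(f\in A,\ \xi\in L_\mu,\ y\in R_\mu).\tag{1}$$
In particular, for all $\xi\in L$,
$$\pi_\lambda\xi=\sum_iE_{\lambda-\mu_i}(\ell_i(\xi))\,e_i.\tag{2}$$

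*Proof.* We first show that $R$ is dense. By Formanek and Razmyslov [F, R], the matrix algebra $\operatorname{End}\mathfrak g$ has a multilinear central polynomial. This is a multilinear noncommutative polynomial whose values are scalar matrices, not all zero. By Burnside's theorem, the nonempty products of operators $\operatorname{ad}y$ span $\operatorname{End}\mathfrak g$. Substituting suitable such products, in distinct variables, gives a multilinear polynomial $c$ with
$$c(\operatorname{ad}y_1,\dots,\operatorname{ad}y_k)=\gamma(y_1,\dots,y_k)\,\mathrm{id}_{\mathfrak g},\qquad\gamma\not\equiv0 .\tag{3}$$

Applied in each fibre, (3) defines a continuous $A$-multilinear map $\gamma:L^k\to A$. The span of its values is an ideal of $A$ with no common zero, so it equals $A$. By (G1), $\gamma$ sends homogeneous elements of degrees $\lambda_1,\dots,\lambda_k$ into $R_{\lambda_1+\dots+\lambda_k}$. Thus $\gamma(P^k)\subset R$, and $R$ is dense by (G2).

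Now define continuous operators on $A$ by
$$E_\lambda f=\frac1{\dim\mathfrak g}\sum_i\ell_i\big(\pi_{\lambda+\mu_i}(fe_i)\big).\tag{4}$$
For $f\in R_\mu$ this gives $E_\lambda f=\delta_{\lambda\mu}f$. Since $R$ is dense and $R_\lambda$ is closed, $E_\lambda$ is a projection onto $R_\lambda$. The identities (1) hold for $f\in R$, hence for all $f$. If all $E_\lambda f$ vanish, then (1) and (G3) give $fe_i=0$ for all $i$, so $f=0$. ∎

The same polynomial gives a short proof of a known fact (compare [NR1, Theorem 3.1]).

**Lemma 3.** Every isomorphism $F:L\to L'$ of gauge algebras is induced by a Lie algebra bundle isomorphism covering a diffeomorphism.

*Proof.* The multiplications by elements of $A$ are exactly the finite sums of operators $c(\operatorname{ad}\xi_1,\dots,\operatorname{ad}\xi_k)$, and likewise for $L'$. So conjugation by $F$ is an isomorphism $A\to A'$. It has the form $f\mapsto f\circ\kappa$ for a diffeomorphism $\kappa:M'\to M$. Then $F(f\xi)=(f\circ\kappa)F\xi$, which proves the claim. ∎

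Fix $x$ as in Lemma 1. Let $R'\subset R$ be the unital subalgebra generated by the finitely many homogeneous components of the $x_i$. It is graded, and it is dense in $A$ by Lemma 1. Therefore
$$R'\cap R_\lambda=E_\lambda R'\ \text{ is dense in }R_\lambda.\tag{5}$$

**Lemma 4.** For each homomorphism $\chi:\Lambda\to\mathbb C$ there is a smooth complex vector field $X_\chi$ on $M$ with $E_\lambda X_\chi=\chi(\lambda)E_\lambda$ for all $\lambda$. It acts on $R_\lambda$ by the scalar $\chi(\lambda)$.

*Proof.* Let $D$ be the derivation of $R$ acting on $R_\lambda$ by $\chi(\lambda)$. The space
$$S=\{(f,g)\in A\times A:\ E_\lambda g=\chi(\lambda)E_\lambda f\text{ for all }\lambda\}$$
is closed and contains the graph of $D$. By (G3) for $A$, it is the graph of an operator.

Given $f\in A$, take $p_j$ as in Lemma 1. Then $p_j(x)\to f$, and
$$D(p_j(x))=\sum_i(\partial_ip_j)(x)\,Dx_i$$
converges in $A$. So the operator is defined on all of $A$. It is continuous by the closed graph theorem, and it is a derivation because $R$ is dense. Hence it is a vector field. ∎

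## 4. Proof of Theorem B

**Part 1.** By (5), the support of $R$ lies in the group generated by the degrees of the generators of $R'$. By (2),
$$L_\lambda=\sum_iR_{\lambda-\mu_i}e_i.\tag{6}$$
So $\Lambda_0$ is a subgroup of a finitely generated abelian group, and is finitely generated.

**Part 2.** Define a continuous operator on $L$ by
$$Q\xi=\sum_i\big(X_\chi(\ell_i(\xi))+\chi(\mu_i)\ell_i(\xi)\big)e_i .$$
By (1) and Lemma 4, $\pi_\lambda Q=\chi(\lambda)\pi_\lambda$. By (G3), $Q$ acts on $L_\lambda$ by $\chi(\lambda)$. It is a derivation on $P$, hence on $L$.

**Part 3.** An integrable grading is clearly pointwise bounded. Assume conversely that the grading is pointwise bounded.

If $0\ne f\in R_\lambda$, then some $fe_i\neq0$, so $\lambda\in\Lambda_0$. We may therefore assume $\Lambda=\Lambda_0=\mathbb Z^r\times(\text{finite group})$. Let $\chi_1,\dots,\chi_r$ be the coordinates on $\mathbb Z^r$, and put $\Delta=1+\sum X_{\chi_j}^2$. Then
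$$E_\lambda f=\Big(1+\sum_j\chi_j(\lambda)^2\Big)^{-k}E_\lambda(\Delta^kf),$$
and the scalar factor is summable over $\Lambda$ for large $k$. So for every seminorm $q$ on $A$,
$$\sup_\lambda q(E_\lambda f)<\infty\ \text{ for all }f\quad\Longrightarrow\quad\sum_\lambda q(E_\lambda f)<\infty\ \text{ for all }f.\tag{7}$$

By (4), the hypothesis of (7) holds for $q(f)=|f(p)|$. Hence for $g\in G$ and $p\in M$ the functional
$$f\mapsto\sum_\lambda g(\lambda)(E_\lambda f)(p)$$
is defined on $A$. It is continuous by the Banach–Steinhaus theorem. It is unital and multiplicative on $R$, hence on $A$. So it is evaluation at a point, which we call $gp$. In particular,
$$f(gp)=g(\lambda)f(p)\qquad(f\in R_\lambda).\tag{8}$$

The coordinates of the embedding $x$ lie in $R$, so by (8) the map $(g,p)\mapsto x(gp)$ is smooth. Therefore $(g,p)\mapsto gp$ is smooth. Termwise integration against normalised Haar measure gives
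$$(E_\lambda f)(p)=\int_G\overline{g(\lambda)}\,f(gp)\,dg .$$
Thus $\sup_\lambda\|E_\lambda f\|_m<\infty$ for all $f$ and $m$. By (7) and (2), $\sum\pi_\lambda\xi$ converges absolutely in $L$. Its sum is $\xi$ by (G3). Finally,
$$\Phi(g,\xi)(p)=\sum_ig(\mu_i)\cdot\ell_i(\xi)(gp)\cdot e_i(p).$$
This shows that $\Phi$ is smooth, because pullback along a smooth map $G\times M\to M$ defines a smooth map $G\times A\to A$. ∎

## 5. The models

**Lemma 5.** Let $\Sigma\subset T$ be a compact submanifold, without boundary, of real dimension $d$. The Laurent polynomials are dense in $C^\infty(\Sigma)$ if and only if $\Sigma$ is totally real and holomorphically convex.

*Proof.* For sufficiency we use two classical theorems.

- On a compact smooth totally real submanifold of $\mathbb C^d$, functions holomorphic in a neighbourhood are dense in every $C^m$ norm (Range and Siu [RS]).
- A function holomorphic near a holomorphically convex compact subset of a Stein manifold is, on a smaller neighbourhood, a uniform limit of global holomorphic functions (Oka–Weil; see [Hö, Chapter V]).

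Holomorphic functions on $T$ are locally uniform limits of Laurent polynomials. Cauchy's estimates now give density.

Conversely, assume density, and let $z_1,\dots,z_d$ be coordinates on $T$. The $dz_j$ span each complexified cotangent space of $\Sigma$, which means that $\Sigma$ is totally real. If $|f(q)|\le\max_\Sigma|f|$ for all Laurent polynomials $f$, then evaluation at $q$ extends to a character of $C(\Sigma)$. Hence $q\in\Sigma$. ∎

We now prove the first assertion of Theorem C(1). Let $\Sigma$ be a contour, fix an orientation, and put
$$\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}.$$
Since $\Sigma$ is totally real, $\Omega|_\Sigma$ has no zeros. For $h\ne0$ the form $z^h\Omega$ is exact, so $\int_\Sigma z^h\Omega=0$. By Lemma 5 we must then have $\int_\Sigma\Omega\ne0$. Define
$$E_hf=z^h\,\frac{\int_\Sigma z^{-h}f\,\Omega}{\int_\Sigma\Omega}\quad(h\in H),\qquad E_\lambda=0\quad(\lambda\notin H).$$
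The $E_h$ are mutually annihilating continuous projections onto the lines $\mathbb Cz^h$. If all $E_hf$ vanish, then $\int_\Sigma gf\Omega=0$ for all smooth $g$ by Lemma 5, so $f=0$. Thus $C^\infty(\Sigma)$ is topologically graded.

Choose a homogeneous basis $y_i\in\mathfrak g_{\lambda_i+H}$ of $\mathfrak g$. The elements $b_i=y_i\otimes z^{\lambda_i}$ form a $\mathbb C[H]$-basis of $P(H,\Gamma)$. So $L(H,\Gamma,\Sigma)$ is the space of sections of a vector bundle with frame $(b_i)$ and a smooth fibrewise bracket.

Let $\Lambda'$ be the group generated by $H$ and the $\lambda_i$. Restriction $\operatorname{Hom}(\Lambda',\mathbb C^*)\to T$ is a surjective homomorphism of Lie groups, so it has smooth local sections $t\mapsto\tilde t$. The map
$$y\otimes z^\lambda\mapsto\tilde t(\lambda)\,y\tag{9}$$
identifies the fibre at $t$ with $\mathfrak g$, smoothly in $t$. Hence $L(H,\Gamma,\Sigma)$ is a gauge algebra. The maps
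$$\pi_\lambda\Big(\sum f_ib_i\Big)=\sum(E_{\lambda-\lambda_i}f_i)\,b_i$$
form a topological grading with the stated components.

## 6. Proof of Theorem C(1)–(3)

Let $L$ have a topological grading with finite-dimensional components.

**Step 1: $R$ is finitely generated and $R_0=\mathbb C$.** The map $f\mapsto(fe_i)_i$ embeds $R_\lambda$ in $\bigoplus_iL_{\lambda+\mu_i}$, so $R_\lambda$ is finite-dimensional. By (5), $R=R'$. Thus $R$ is finitely generated, hence Noetherian.

Each element of the finite-dimensional algebra $R_0$ satisfies a polynomial equation, so it takes finitely many values. Since $M$ is connected, $R_0=\mathbb C$.

**Step 2: every nonzero $f\in R_\lambda$ is invertible in $R$.** Choose $0\neq\varphi\in A$ with support inside $\{f\ne0\}$. Then $f^{-n}\varphi\in A$ for all $n\ge0$. Choose $\mu$ with $E_\mu\varphi\ne0$, and put
$$y_n=E_{\mu-n\lambda}(f^{-n}\varphi)\in R_{\mu-n\lambda}.$$
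By (1), $fy_{n+1}=y_n$. Since $y_0\ne0$, all $y_n$ are nonzero.

The chain of ideals $y_0R\subset y_1R\subset\cdots$ stabilises. So $y_{n+1}=gy_n$ for some $n$ and some $g\in R$. Taking homogeneous components, we may assume $g\in R_{-\lambda}$. Then $gf\in R_0=\mathbb C$ and $y_{n+1}=(gf)y_{n+1}$. Hence $gf=1$.

**Step 3: $M$ is a contour.** By Steps 1 and 2, the support $H$ of $R$ is a finitely generated group, and $\dim R_h=1$ for $h\in H$. If $h\in H$ has finite order, a nonzero element of $R_h$ has a constant power. It is then constant, so $h=0$. Thus $H$ is free, with basis $h_1,\dots,h_r$, say.

Fix $p\in M$, and choose $z_j\in R_{h_j}$ with $z_j(p)=1$. Then $R=\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}]=\mathbb C[H]$.

Since $\mathbb C$ is divisible, there are homomorphisms $\chi_j:\Lambda\to\mathbb C$ with $\chi_j(h_k)=\delta_{jk}$. The fields $X_j=X_{\chi_j}$ satisfy $X_jz_k=\delta_{jk}z_k$. So the closed forms $\omega_j=dz_j/z_j$ are linearly independent at every point. They also span each complexified cotangent space, because $R$ is dense. Hence $r=d$.

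The map $(z_1,\dots,z_d):M\to T$ is therefore an immersion. It is injective by density of $R$. Identify $M$ with its image $\Sigma$, which is totally real and holomorphically convex by Lemma 5.

To see that $M$ is orientable, write each complex $d$-form uniquely as $f\Omega$, where $\Omega=\omega_1\wedge\dots\wedge\omega_d$. Every exact $d$-form has the shape $\sum_j(X_jf_j)\Omega$, and $E_0X_j=0$. Since $E_01=1$, the form $\Omega$ is not exact. So $H^d(M;\mathbb C)\ne0$, and $M$ is orientable.

**Step 4: identification of $L$.** We follow the central image construction of [ABFP]. Choose a representative $\lambda$ of each coset of $H$, and a basis of each corresponding $L_\lambda$. Multiplication by $z^h$ is a bijection $L_\lambda\to L_{\lambda+h}$. So the chosen vectors $b_i$ form a homogeneous $R$-basis of $P$. This basis is finite by (6).

The $b_i$ generate $L$ over $A$, since the $e_i$ lie in $P$. Suppose $\sum f_ib_i=0$ with $f_i\in A$. Applying $\pi_\lambda$ and (1) gives $E_{\lambda-\deg b_i}f_i=0$ for all $\lambda$ and $i$, so all $f_i=0$. Thus $L=A\otimes_RP$, and $(b_i)$ is a global frame of $\mathcal K$.

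Identify the fibre $\mathcal K_p$ with $\mathfrak g$. Evaluation at $p$ maps $L_\lambda$ isomorphically onto
$$\mathfrak g_{\lambda+H}:=\operatorname{span}\{b_i(p):\deg b_i\in\lambda+H\}.$$
These spaces form a $\Lambda/H$-grading $\Gamma$ of $\mathfrak g$. The map sending $\xi\in L_\lambda$ to $\xi(p)\otimes z^\lambda$ is a graded Lie algebra isomorphism $P\to P(H,\Gamma)$. It is $\mathbb C[H]$-linear because $z^h(p)=1$. Tensoring with $A$ gives $L\cong L(H,\Gamma,\Sigma)$. This is a homeomorphism, since it is $A$-linear and matches two frames. Part 1 is proved.

**Step 5: invariants.** In $L(H,\Gamma,\Sigma)$ we have $z^h\in R_h$, and the span of these functions is dense. So $R=\mathbb C[H]$ with its natural grading.

Let $F:L(H,\Gamma,\Sigma)\to L(H',\Gamma',\Sigma')$ be a graded isomorphism, and let $\kappa:\Sigma'\to\Sigma$ be as in Lemma 3. By the definition of $R_\lambda$, the map $f\mapsto f\circ\kappa$ preserves degrees. Hence $H=H'$, and $z^h\circ\kappa=t(h)z^h$ for some $t\in T$. Thus $\kappa$ is translation by $t$, and $\Sigma=t\Sigma'$.

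By (9), the values of homogeneous sections grade every fibre of the first bundle by a grading isomorphic to $\Gamma$, and similarly for $\Gamma'$. The map $F$ induces graded isomorphisms of fibres, so $\Gamma\cong\Gamma'$.

Conversely, isomorphic gradings of $\mathfrak g$ clearly give isomorphic models. Given $t\in T$, extend it to a homomorphism $\tilde t:\Lambda\to\mathbb C^*$. Then
$$f\otimes(y\otimes z^\lambda)\mapsto f(t\,\cdot)\otimes\big(\tilde t(\lambda)\,y\otimes z^\lambda\big)$$
is a graded isomorphism $L(H,\Gamma,t\Sigma')\to L(H,\Gamma,\Sigma')$. Part 2 is proved.

**Step 6: integrability.** Suppose the grading is integrable. Restriction $G\to T_c$ is onto, so by (8) the contour $\Sigma$ is $T_c$-invariant. An orbit of $T_c$ is a compact submanifold of dimension $d$, and $\Sigma$ is connected of dimension $d$. Hence $\Sigma$ is a single orbit.

Conversely, on an orbit of $T_c$ the $E_h$ are the ordinary Fourier projections, and $\|E_hf\|_0\le\|f\|_0$. The grading is then pointwise bounded, hence integrable by Theorem B. Part 3 is proved. ∎

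## 7. The circle: proof of Theorem A

**Proposition 6.** Let $M=S^1$, and let $L$ be topologically graded by any abelian group $\Lambda$. Then either all components are finite-dimensional, or the support is finite. In the second case, if $\Lambda$ is torsion-free, the projections $\pi_\lambda$ are $A$-linear.

*Proof.* Fix $\chi:\Lambda\to\mathbb C$ and write $X_\chi=v\,d/d\theta$. We claim that $v$ is either identically zero or nowhere zero.

Suppose not. Regarding functions as periodic functions on $\mathbb R$, choose an interval $I=(\theta_0,\theta_1)$ on which $v\ne0$, with $v(\theta_0)=v(\theta_1)=0$.

Let $f\in R_\lambda$ and $\alpha=\chi(\lambda)$, so that $vf'=\alpha f$. If $\alpha\ne0$, then $f$ vanishes at both ends of $I$. If $\alpha=0$, then $f$ is constant on $\bar I$.

Let also $g\in R_\mu$ and $\beta=\chi(\mu)$. On $I$ we have $fg'=\beta fg/v$ and $(fg)'=(\alpha+\beta)fg/v$. We check that $\int_Ifg'\,d\theta=0$.

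- If $\beta=0$, the integrand vanishes.
- If $\alpha+\beta\ne0$, the integrand is a constant multiple of $(fg)'$, and $fg$ vanishes at both ends.
- If $\beta\ne0$ and $\alpha+\beta=0$, then $fg$ is constant on $\bar I$ and $g(\theta_0)=0$. So $fg=0$ on $I$, and the integrand vanishes.

By density, $\int_Ifg'\,d\theta=0$ for all $f,g\in A$. This is false for $f=e^{-i\theta}$ and $g=e^{i\theta}$. The claim follows.

If some $X_\chi$ is nowhere zero, each $R_\lambda$ consists of solutions of a nonsingular first-order linear equation. Then $\dim R_\lambda\le1$, and all $L_\lambda$ are finite-dimensional by (6).

Otherwise all $X_\chi$ vanish. An element of infinite order is not killed by every $\chi$, so the support of $R$ consists of torsion elements of $\Lambda_0$. It is therefore finite, and by (6) so is the support of $L$. If $\Lambda$ is torsion-free, then $R=R_0$ is closed and dense. So $R_0=A$, and the $\pi_\lambda$ are $A$-linear. ∎

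Now let $\Lambda=\mathbb Z$. We use the standard classification of bundles over a circle with Lie structure group $\mathcal G$. Up to isomorphisms covering arbitrary diffeomorphisms, they are classified by their monodromy in $\pi_0(\mathcal G)$, taken up to conjugation and inversion.

The group $\pi_0(\operatorname{Aut}\mathfrak g)=\operatorname{Out}\mathfrak g$ is trivial, $\mathbb Z_2$ or $S_3$. In these groups every element is conjugate to its inverse. By Lemma 3,
$$\mathcal L_a(\mathfrak g)\cong\mathcal L_b(\mathfrak g)\iff a,b\text{ are conjugate in }\operatorname{Out}\mathfrak g.\tag{10}$$

**Finite-dimensional components.** Apply Theorem C. Here $H=N\mathbb Z$ with $N\ge1$, and $\Gamma$ is the eigenspace grading of an automorphism $\sigma$ with $\sigma^N=1$. The coordinate $z^N$ identifies $T$ with $\mathbb C^*$, and $\Sigma$ with a Jordan curve enclosing $0$.

The rule $C=\{w:w^N\in\Sigma\}$ is a bijection from such curves to the $\varepsilon$-invariant smooth Jordan curves enclosing $0$. Sending $y\otimes z^k$ to $w^ky$ identifies $L(H,\Gamma,\Sigma)$ with $L(N,\sigma,C)$. The underlying bundle has monodromy $\sigma$. All assertions about the curve type now follow from Theorem C(1)–(3) and (10).

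**Finite support.** By Proposition 6 the $\pi_k$ are bundle endomorphisms, so they grade each fibre. Put
$$\nabla=\sum_k\pi_k\circ\frac d{d\theta}\circ\pi_k .$$
This is the degree-zero part of a derivation, so it is a derivation of $L$. It commutes with each $\pi_k$ and satisfies $\nabla(f\xi)=f'\xi+f\nabla\xi$. It is thus a connection whose parallel transport preserves brackets and degrees. So $\mathcal K$ is a locally trivial bundle of ℤ-graded Lie algebras.

Every ℤ-grading of $\mathfrak g$ is conjugate under $\operatorname{Int}\mathfrak g$ to the grading by $\operatorname{ad}\eta_s$, for a unique $s:\Pi\to\mathbb Z_{\ge0}$. The structure group of our graded bundle is then the stabiliser $\mathcal G_s$ of $\eta_s$ in $\operatorname{Aut}\mathfrak g=\operatorname{Int}\mathfrak g\rtimes\operatorname{Aut}\Pi$.

Suppose $g\nu\in\mathcal G_s$, with $g$ inner and $\nu\in\operatorname{Aut}\Pi$. Then $\nu\eta_s$ is dominant and conjugate to $\eta_s$ under $\operatorname{Int}\mathfrak g$, so $\nu\eta_s=\eta_s$. The centraliser of $\eta_s$ in $\operatorname{Int}\mathfrak g$ is the centraliser of a torus, so it is connected. Hence $\pi_0(\mathcal G_s)$ is the stabiliser of $s$ in $\operatorname{Aut}\Pi$.

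This stabiliser is again trivial, $\mathbb Z_2$ or $S_3$, because a labelling of the $D_4$ diagram fixed by $\mathbb Z_3$ is fixed by $S_3$. So the graded bundles are classified by the $\operatorname{Aut}\Pi$-orbits of the pairs $(s,\nu)$, and their section algebras are the $L(s,\nu)$. Lemma 3 and (10) give parts 1 and 2 for this type.

These gradings have finite support. They are therefore integrable, and none is of curve type. Theorem A is proved. ∎

The Corollary follows from Theorems A and B, since absolutely convergent expansions are pointwise bounded.

## 8. Proof of Theorem C(4)

We use the theorem of Abouzaid and Kragh [AK, Theorem 1]: *if $\Sigma$ is a closed connected exact Lagrangian in the cotangent bundle of a closed connected manifold, then its projection to the base is a homotopy equivalence.* The passage from convexity to Lagrangian submanifolds follows an idea of Duval and Sibony [DS].

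Write $z_j=e^{u_j+i\theta_j}$ and $\rho_0=\sum u_j^2$. For a real function $\rho$ put $d^c\rho=-d\rho\circ J$, where $J$ is the complex structure. The function $\rho_0$ is a strictly plurisubharmonic (psh) exhaustion of $T$. The form $d^c\rho_0=2\sum u_j\,d\theta_j$ is twice the Liouville form of $T\cong T^*T_c$.

We construct a strictly psh function $\rho$ on $T$ with two properties: $d\rho=0$ at every point of $\Sigma$, and $d\rho=K\,d\rho_0$ outside a compact set, for some $K>0$.

Since $\Sigma$ is totally real, the squared Euclidean distance to $\Sigma$ is smooth and strictly psh near $\Sigma$. Choose a smooth function $\rho_1$ on $T$ equal to it on an open neighbourhood $U$ of $\Sigma$ where this holds. Fix $c>\max_\Sigma\rho_0$, and put $B=\{\rho_0\le c+1\}$. Choose a smooth convex function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta'>0$ on $(0,\infty)$, and $\vartheta'=1$ on $[1,\infty)$.

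Let $q\in B\setminus U$. By holomorphic convexity, after scaling and taking a high power, there is a Laurent polynomial $f$ with $|f(q)|^2>c$ and with $|f|^2+\rho_0<c$ on $\Sigma$. The function $\vartheta(|f|^2+\rho_0-c)$ is psh, vanishes near $\Sigma$, and is strictly psh near $q$. By compactness, a finite sum $\psi$ of such functions is strictly psh at every point of $B\setminus U$.

For large $K_1$, the function $\rho_1+K_1\psi$ is strictly psh at every point of $B$. Let $\beta$ be a compactly supported cutoff equal to $1$ near $B$. Outside $B$ we have $\vartheta(\rho_0-c)=\rho_0+\text{const}$. So for large $K$,
$$\rho=\beta\,(\rho_1+K_1\psi)+K\vartheta(\rho_0-c)$$
has the required properties.

Now apply Moser's argument to
$$\alpha_\tau=d^c\big((1-\tau)\rho+\tau K\rho_0\big),\qquad0\le\tau\le1 .$$
Each $d\alpha_\tau$ is symplectic, and $\dot\alpha_\tau$ has compact support. Define $V_\tau$ by $\iota_{V_\tau}d\alpha_\tau=-\dot\alpha_\tau$, and let $\phi_\tau$ be its flow. Cartan's formula shows that $\phi_1^*\alpha_1-\alpha_0$ is exact.

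Since $\alpha_0$ vanishes on $\Sigma$, the submanifold $\phi_1(\Sigma)$ is an exact Lagrangian in $T^*T_c$. By Abouzaid and Kragh, its inclusion in $T$ is a homotopy equivalence. The same holds for $\Sigma$, because $\phi_1$ is isotopic to the identity. ∎

## 9. Remarks on scope

1. Continuity of the projections cannot be dropped. Let $(f_1,f_2)$ embed $S^1$ as a non-algebraic smooth curve in $\mathbb R^2$. Then $\mathfrak g\otimes\mathbb C[f_1,f_2]$ is dense in $C^\infty(S^1,\mathfrak g)$ and is ℤ-graded by total degree. Its components have finite but unbounded dimensions, unlike those of any grading in Theorem A.

2. Gradings with infinite-dimensional components are listed here only for $M=S^1$ and $\Lambda=\mathbb Z$, the setting of [NR1]. Theorem B applies to all of them.
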